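\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\acc}{\mathrm{Acc}}
\newcommand{\ic}{\mathrm{IC}}
\newcommand{\pc}{\mathrm{PC}}
\newcommand{\hX}{\widehat X}

\begin{document}

\title[Limit sets of cutpoints and simple cores]
{Limit sets of cutpoints and simple cores in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every topological polynomial, we prove that the union of the limit
sets of wandering persistent cutpoints equals the set of accumulation
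points of rotational periodic points. Thus the description of the
dynamical core due to Blokh, Oversteegen, Ptacek and Timorin comes from
an equality of the underlying sets. We then show that a lamination of
degree $d$ with $r<\infty$ cycles of rotational sets is built in at most
$r+d-2$ steps, each adding the pullbacks of one periodic cycle or one
critical class. The bound is attained for all $d$ and $r$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

A polynomial with a connected and locally connected Julia set acts on
that set as a quotient of the map $\si=\si_d:t\mapsto dt$ of the circle
$\uc=\mathbb R/\mathbb Z$. Following Thurston \cite{thu}, one can study
such quotients for their own sake. Their dynamics on cutpoints resembles
interval dynamics. On the interval, the union of all limit sets is
closed, by a theorem of Sharkovsky (see \cite{bc}). For piecewise
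monotone maps it lies in the closure of the periodic points, by a
theorem of Nitecki \cite{nit}. Our first aim is the exact counterpart of
these facts for cutpoints.

\begin{dfn}
Let $d\ge2$. An \emph{invariant lamination} is a closed equivalence
relation $\sim$ on $\uc$ with the following properties. Its classes are
finite and have disjoint convex hulls. The image of a class $G$ is a
class. Unless $\si(G)$ is a point, for every \emph{hole}
$(\alpha,\beta)$ of $G$ (a positively oriented component of $\uc\sm G$)
the arc $(\si(\alpha),\si(\beta))$ is a hole of $\si(G)$.
\end{dfn}

The map $f$ induced by $\si$ on $J=\uc/{\sim}$ is a \emph{topological
polynomial}. We identify points of $J$ with classes. Collapsing the
convex hulls of the classes embeds $J$ in the plane. The bounded
complementary components are the \emph{(Fatou) domains}, and $K$ is the
union of $J$ and all domains. A periodic domain is \emph{Siegel} if the
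return map of its boundary has degree one. The \emph{leaves} of $\sim$
are the edges of the convex hulls of classes. In this paper leaves are
always non-degenerate.

\begin{dfn}
A \emph{cutpoint} is a class with more than one element. It is
\emph{persistent} if all its images are cutpoints. Let $W$ be the set of
persistent cutpoints with infinite orbit, and let $P$ be the set of
periodic cutpoints. A point of $P$ of minimal period $n$ is
\emph{rotational} if $\si^n$ is not the identity on its class. Let $R$
be the set of rotational points. Points of $R$ and boundaries of
periodic Siegel domains are called \emph{rotational sets}.
\end{dfn}

Blokh, Oversteegen, Ptacek and Timorin \cite{bopt11} call points of $J$
and boundaries of domains \emph{atoms}, and call an atom a
\emph{cut-atom} if it disconnects $J$. They consider three unions of
limit sets. The set $\Omega$ comes from the atoms all of whose images
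are cut-atoms. The set $\Omega_1$ is defined in the same way, omitting
the boundaries of domains that eventually map to periodic non-Siegel
domains. The set $\Omega_{rot}$ comes from the points of $W$ and the
rotational sets. Let $\pc$, $\pc_1$, $\pc_{rot}$ be the unions of the
periodic atoms in these three families.

The \emph{dynamical span} $\ic(A)$ is the smallest invariant continuum
that contains $A$ and contains every atom it meets in more than one
point. The three \emph{dynamical cores} of $f$ are the spans of
$\Omega$, $\Omega_1$, $\Omega_{rot}$. The main theorem of \cite{bopt11}
says that they equal the spans of $\pc$, $\pc_1$, $\pc_{rot}$.

A span can be much larger than the set it is built from, so it is
natural to compare the sets themselves. Blokh \cite{blo13} did so when
$J$ is a dendrite. He proved that the limit set of a persistent cutpoint
of an invariant subdendrite $X$ lies in the closure of the periodic
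cutpoints of $X$, and he left general locally connected Julia sets for
later work. We remove the assumption on $J$, show that rotational points
suffice, and prove the converse inclusion. Write $\acc(A)$ for the set
of accumulation points of $A$.

\begin{thm}\label{t:limit}
Let $f$ be any topological polynomial, and let $X\subset J$ be a
continuum with $f(X)\subset X$, for instance $X=J$. Then
\[
\bigcup_{x\in W\cap X}\om(x)=\acc(R\cap X)=\acc(P\cap X).
\]
Each point of this set belongs to $\om(x)$ for uncountably many
$x\in W\cap X$.
\end{thm}

No closure is taken on the left. The equalities of spans quoted above
follow by applying $\ic$ to the next statement.

\begin{cor}\label{c:core}
For every topological polynomial, $\Omega=\ol{\pc}$,
$\Omega_1=\ol{\pc_1}$ and $\Omega_{rot}=\ol{\pc_{rot}}$.
\end{cor}

The second half of \cite{bopt11} describes laminations with a simple
core: those of degree $2$ or $3$ with at most one rotational set, whose
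edges are assumed to be isolated in the cubic case. The cubic
description was developed further in \cite{bopt16}, under an assumption
on Fatou gaps attached to periodic classes. We treat all degrees and any
finite number of rotational sets, with no assumption on the edges.

\begin{dfn}
A cutpoint is \emph{collapsing} if its image is not a cutpoint. A
\emph{generator} is a collapsing point or a cycle in $P$. The orbit of a
cutpoint meets at most one generator. If it meets $\tau$, then the
cutpoint and its edges are \emph{of type $\tau$}. For a cycle
$\tau\subset P$, let $\nu(\tau)$ be the number of $\si$-cycles in the
union of the classes of $\tau$.
\end{dfn}

Let $\lam^0$ be the set of leaves with the Hausdorff metric. Obtain
$\lam^{j+1}$ from $\lam^j$ by a \emph{cleaning}, that is, by deleting
the isolated leaves.

\begin{thm}\label{t:simple}
Let $\sim$ be a $\si_d$-invariant lamination with $r$ cycles of
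rotational sets. If $r=\infty$, then $\sim$ has uncountably many leaves.
If $r<\infty$, then the following holds.
\begin{enumerate}
\item Every cutpoint has a type, and the number $N$ of generators is at
most $r+d-2$.
\item The generators can be numbered $\tau_1,\dots,\tau_N$ so that, for
each $i$, the classes of types $\tau_1,\dots,\tau_i$ are the
non-degenerate classes of an invariant lamination $\sim_i$ in which all
leaves of type $\tau_i$ are isolated. Hence $\lam^{r+d-2}=\varnothing$.
\item The number of cycles of Fatou domains equals
$1+\sum_{\tau}(\nu(\tau)-1)$, where $\tau$ runs over the cycles in $P$.
At most $d-2$ of the cycles in $P$ are non-rotational.
\end{enumerate}
For all $d\ge2$ and $0\le r<\infty$ there is such a lamination that has
$r+d-2$ generators and is emptied only after $r+d-2$ cleanings.
\end{thm}

In particular, every cubic lamination with at most one rotational set is
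built in at most two steps. Theorem~\ref{t:simple} is a structure
theorem; unlike the cubic results of \cite{bopt11,bopt16}, it does not
specify where in the disk the generators can lie.

That \emph{some} finite number of cleanings suffices when $r<\infty$
follows from \cite{bopt11}. For postcritically finite polynomials of
core entropy zero, Luo and Park \cite{lp} obtain a decomposition into
simplicial tunings, and bound a related Cantor--Bendixson rank by $d-1$
times a number of bifurcations. Finiteness and countability conditions
on cutpoints also appear in the work of Gao and Zeng \cite{gz}. The
bound in Theorem~\ref{t:simple} is in terms of rotational sets, and it
allows Siegel domains and infinite critical orbits.

\subsubsection*{Organization of the paper}
Section~\ref{s:prel} sets up the tree structure of $K$ and the fixed
point tools. Theorem~\ref{t:limit} and Corollary~\ref{c:core} are proved
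in Section~\ref{s:limit}. Section~\ref{s:simple} contains the proof of
Theorem~\ref{t:simple}, including the examples.

\section{Preliminaries}\label{s:prel}

We fix an invariant lamination. The letter $g$ always denotes a positive
iterate of $f$. We use the following known results.

\begin{thm}[\cite{bl,kiwi}]\label{t:known}
Every non-degenerate continuum $A\subset J$ satisfies
$f^i(A)\cap f^j(A)\ne\varnothing$ for some $i\ne j$. Every domain is
eventually periodic, and there are finitely many periodic domains. The
return map of the boundary of a periodic domain is conjugate to an
irrational rotation or to $\si_k$ with $k\ge2$.
\end{thm}

\subsection{Regulated arcs and germs}

The closures of the domains are closed disks whose diameters tend to
zero, and $f$ maps the boundary of a domain onto the boundary of a
domain as a covering. Identify each of these disks with the closed unit
disk, so that it has a \emph{center} and \emph{radii}. Extend $f$ to $K$
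by $f(t\zeta)=t^2f(\zeta)$ for $|\zeta|=1$ and $0\le t\le1$. We use this
formula in Siegel domains too. Then every orbit in $K\sm J$ converges to
a cycle of centers, and every iterate of $f$ has finitely many fixed
points in $K$.

The \emph{critical points} are the classes on which $\si$ is not
injective and the centers of domains mapped with degree greater than
one. Since $f$ extends to a branched covering of the plane of degree
$d$, there are at most $d-1$ of them.

An arc in $K$ is \emph{regulated} if it meets the closure of each domain
within the union of two radii. From now on all arcs in $K$ are
regulated. Any $a,b\in K$ are joined by a unique arc $[a,b]$. Two arcs
starting at $z$ represent the same \emph{germ} at $z$ if they share an
initial subarc. The \emph{leg} of this germ consists of all $a\ne z$
such that $[z,a]$ represents it. A set \emph{contains} a germ if it
contains a closed arc representing it. We use the standard properties of
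regulated arcs (see \cite{dh}, and \cite[Section 3]{gao} for topological
polynomials).

\begin{itemize}
\item[(R1)] A connected finite union of arcs is a finite topological
tree. An increasing union of arcs $[u,v_k]$ is contained in an arc.
\item[(R2)] The legs at $z\in J$ are the components of $K\sm\{z\}$. They
are open in $K$, and they meet $J$ in the projections of the holes of
$z$. Thus germs at $z$ correspond to holes of $z$.
\item[(R3)] The map $f$ acts on germs, and sends the germ with hole
$(\alpha,\beta)$ to the germ with hole $(\si(\alpha),\si(\beta))$. Here
$(\alpha,\alpha)$ means $\uc\sm\{\alpha\}$. It maps $[a,b]$
homeomorphically onto $[f(a),f(b)]$ unless the two germs of $[a,b]$ at
some interior point have the same image. Such a point is critical.
\end{itemize}

Every point of $K$ has a \emph{projection} to $[a,b]$, namely the first
point of $[a,b]$ on the arc from it to $a$. The \emph{strip} $S(a,b)$ is
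the set of points that project to $(a,b)$.

\begin{lem}\label{l:chords}
{\rm(1)} Let $\ga$ be a germ at $z\in J$, with hole $(\alpha,\beta)$,
which is not the germ of a radius. Then points $u\in J$ accumulate on
$z$ along $\ga$. As $u\to z$, the edge of $u$ facing $z$ tends to the
chord $\ol{\alpha\beta}$, and $S(z,u)$ shrinks to $z$.

{\rm(2)} Suppose that chords with endpoints in pairwise distinct classes
$u_k$ converge to a non-degenerate chord $\ell$. Then the endpoints of
$\ell$ lie in one class $y$. After passing to a subsequence, the chords
are disjoint from $\ell$ and lie on one side of it, and
$u_{k+1}\in(y,u_k)$.
\end{lem}

\begin{proof}
(1) An open arc that avoids $J$ lies in one domain, which gives the
first claim. The endpoints of the edge move monotonically in
$(\alpha,\beta)$, and their limits lie in the class $z$. So the limits
are $\alpha$ and $\beta$. The strip consists of the projections of the
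two circle arcs between these chords, and of domains bounded by the
closure of these projections.

(2) The relation $\sim$ is closed, and the convex hulls of distinct
classes are disjoint. So a subsequence approaches $\ell$ monotonically
from one side. Then $y$ and $u_k$ lie in different holes of $u_{k+1}$.
\end{proof}

The return map of a periodic point of $J$ permutes its germs and
preserves their circular order. Hence these germs have a common period.

\begin{lem}\label{l:repel}
If $g$ fixes a germ $\ga$ at $z\in J$, then $\ga$ is represented by an
arc $B$ on which $g$ is injective and such that $u\in(z,g(u))$ for all
$u\in B\sm\{z\}$. Every arc representing $\ga$ has an iterated $g$-image
that contains $B$.
\end{lem}

We call such an arc $B$ \emph{expanding}.

\begin{proof}
The map $g=f^n$ sends a short arc representing $\ga$ homeomorphically to
another such arc. As its fixed points are isolated, it moves all nearby
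points of the arc in the same direction. On a radius, this direction is
away from $z$. Otherwise, use Lemma~\ref{l:chords}(1). The angles
$\alpha$ and $\beta$ are fixed by $\si^n$. For small $s,t>0$, the edge
with endpoints $\alpha+s$, $\beta-t$ goes to the edge with endpoints
$\alpha+d^ns$, $\beta-d^nt$, which is farther from $z$. The last claim
holds since the inverse branch of $g$ contracts $B$ to $z$.
\end{proof}

\subsection{Invariant and periodic trees}

A \emph{tree} is a set $Y\subset K$ that contains $[a,b]$ for all
$a,b\in Y$ and contains the center of every domain it meets. It need not
be closed or finite. Arcs with endpoints in $J$ are trees, and so are
images and intersections of trees. A tree $Y$ is \emph{periodic of
period $p$} if $f^p(Y)\subset Y$ and $Y,\dots,f^{p-1}(Y)$ are pairwise
disjoint.

\begin{lem}\label{l:absorb}
Let $Y$ be a tree with $g(Y)\subset Y$.
\begin{enumerate}
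\item If $y\in Y\cap J$ has infinite orbit, then every germ at $y$ has
an iterated $g$-image contained in $Y$.
\item For all but finitely many periodic points $z\in Y\cap J$, the tree
$Y$ contains every germ at $z$.
\end{enumerate}
Moreover, only finitely many points of $P$ lie on boundaries of domains.
\end{lem}

\begin{proof}
Let $g=f^n$. Call a germ at a point of $Y\cap J$ \emph{outer} if $Y$
does not contain it. The legs of outer germs are disjoint from $Y$ and
from each other. So only finitely many outer germs have holes of length
at least $d^{-n}$. Under $g$, the length of a shorter hole is multiplied
by $d^n$. Therefore, if all $g$-images of a germ are outer, then one of
these finitely many germs occurs infinitely often among them. This
proves (1) and (2).

If $z\in P$ lies on the boundary of a domain $U$, then the radius of $U$
at $z$ is periodic, and so is $U$. The germ of this radius is the only
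germ at $z$ contained in $\ol U$. Now apply (2) to the finitely many
periodic disks $\ol U$.
\end{proof}

\begin{lem}\label{l:period}
{\rm(1)} The periodic trees that contain a given non-degenerate arc, or
a given eventually periodic point, have bounded periods.

{\rm(2)} If $Y_1\supset Y_2\supset\cdots$ are periodic trees that
contain $y\in J$ and whose periods tend to infinity, then their
diameters tend to zero.
\end{lem}

\begin{proof}
(1) If $A\subset Y$ and $f^i(A)$ meets $f^j(A)$, then the period of $Y$
divides $i-j$. By Theorem~\ref{t:known}, we can apply this to the given
point, to the given arc if it lies in $J$, and otherwise to the center
of a domain met by the arc.

(2) Otherwise there are points $a_k\in Y_k$ with a limit point $a\ne y$.
Legs at points of $J$ are open. Hence, if $(y,a)$ contains a point
$t\in J$, then all $Y_k$ contain $[y,t]$. If it does not, then the germ
of $[y,a]$ is that of a radius, and all $Y_k$ contain this radius. Both
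cases contradict (1).
\end{proof}

\subsection{Fixed points}

A \emph{node} of $g$ is a $g$-fixed center, or a $g$-fixed point of $J$
at which $g$ fixes no germ. Nodes in $J$ belong to $R$. We say that $t$
\emph{points to} $a$ under $g$ if $g(t)$ and $a$ lie in the same leg at
$t$. The next lemma is a version of the fixed point theorems of
\cite{bfmot}.

\begin{lem}\label{l:path}
If $g(u)\ne u$, then there is a node $w$ of $g$ such that all points of
$[u,w)$ point to $w$. If $u$ lies in a tree $Y$ with $g(Y)\subset Y$,
then $[u,w)\subset Y$.
\end{lem}

\begin{proof}
Let $E$ be the set of all $v$ such that every point of $[u,v)$ points to
$v$. Two arcs from $u$ to points of $E$ cannot branch apart, so
$E=[u,w]$ for some $w$ by (R1). Suppose that $g(w)\ne w$. By continuity,
on any arc starting at $w$, the points near $w$ point to $g(w)$. Hence
$u$ is not in the leg at $w$ that contains $g(w)$, and $E$ extends into
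this leg, a contradiction. Thus $g(w)=w$. If $w\in J$, then the germ of
$[w,u]$ is not fixed, by Lemma~\ref{l:repel}. So $w$ is a node.

Let $t$ be the far endpoint of the interval $Y\cap[u,w]$, and suppose
that $t\ne w$. Choose $v\in Y\cap[u,t]$ equal or close to $t$. Then
$g(v)$, like $g(t)$, lies in the leg at $t$ that contains $w$. So the
arc $[v,g(v)]\subset Y$ runs along $[u,w]$ past $t$, a contradiction.
\end{proof}

\section{Limit sets of cutpoints}\label{s:limit}

Fix a continuum $X\subset J$ with $f(X)\subset X$. Let $\hX$ be the
union of $X$ and all closed radii that end in $X$. For $a,b\in X$, the
points of $(a,b)\cap J$ separate $a$ from $b$ and so lie in $X$. It
follows that $\hX$ is a closed tree, $f(\hX)\subset\hX$, and
$\hX\cap J=X$.

\subsection{From limit points to rotational points}

We begin with limit points that are approached along an arc. They were
singled out in \cite{blo13} as limit points \emph{of arc type}. Step 1
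below adapts the argument on monotone returns used there, which goes
back to interval dynamics.

\begin{lem}\label{l:arctype}
Let $x\in X$ and $x_k=f^{n_k}(x)$, where $n_0<n_1<\cdots$. If $x_k\to y$
and $x_{k+1}\in(y,x_k)$ for all $k$, then $y\in\acc(R\cap X)$.
\end{lem}

\begin{proof}
Assume the contrary. By Lemma~\ref{l:chords}(1), after dropping some
initial terms, $S(y,x_0)\cap\hX$ contains no node of any iterate of $f$.
Then the following holds for every iterate $g$:
\begin{itemize}
\item[$(*)$] if $t\in(y,x_0)$ points to an endpoint $e$ of $[y,x_0]$,
then so do all points of $[t,e)$.
\end{itemize}
Indeed, the node that Lemma~\ref{l:path} assigns to $t$ lies in $\hX$.
So it is outside the strip, and the arc from $t$ to it contains $e$.

\emph{Step 1. No point $u\in(y,x_1)$ has an image in $(u,x_0)$.}
Suppose that $u'=f^m(u)\in(u,x_0)$. If $u$ points to $x_0$ under
$f^{mi}$, then so does $u'$, by $(*)$. Since
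$f^{m(i+1)}(u)=f^{mi}(u')$, the point $u$ then points to $x_0$ under
$f^{m(i+1)}$. By induction, $u$ points to $x_0$ under all iterates of
$f^m$. In the same way, $x_1$ points to $y$ under all iterates of
$f^{n_2-n_1}$. For a common iterate, this contradicts $(*)$.

For $k\ge2$, let $C_k$ be the largest tree that contains $y$ and lies in
$\bigcup_{n\ge0}f^n([y,x_k])$. The maximal trees in this union are
disjoint, and each is mapped into another. Since $C_k$ contains $x_k$
and its image $x_{k+1}$, it is periodic, of some period $p_k$. The trees
$C_k$ decrease, so $p_k$ divides $p_{k+1}$. By Step 1, the union meets
$(x_k,x_0)$ only in the countable orbit of $y$. Therefore
\begin{equation}\label{e:Ck}
C_k\cap[y,x_0]=[y,x_k].
\end{equation}

\emph{Step 2. The periods $p_k$ tend to infinity.} Otherwise $p_k=p$ for
all large $k$. Put $g=f^p$ and $C=\bigcap C_k$. Then $C$ is a tree,
$y\in C$, and $g(C)\subset C$. Let $\ga$ be the germ of $[y,x_0]$ at
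$y$. We claim that $C$ contains $g^t(\ga)$ for some $t$. If the orbit of
$y$ is infinite, this is Lemma~\ref{l:absorb}(1). Otherwise some
$g^t(\ga)$ is periodic. Every $C_k$ contains this germ, and by
Lemma~\ref{l:repel} they all contain one and the same expanding arc for
it. This proves the claim.

Consequently $g^t(x_j)\in C$ for some large $j$. For $i>j$, both $x_i$
and $x_j$ lie in $C_j$, so $p$ divides $n_i-n_j$. Hence $x_i\in C$ for
all large $i$, contrary to \eqref{e:Ck}.

\emph{Step 3.} By Lemma~\ref{l:period}, the point $y$ is not periodic
and the trees $C_k$ shrink to $y$. Lemma~\ref{l:path}, applied to $y$
and $f^{p_k}$, gives nodes $w_k\in\ol{C_k}\subset\hX$. They differ from
$y$ and tend to $y$. As there are finitely many periodic centers,
$w_k\in R\cap X$ for large $k$. This contradicts our assumption.
\end{proof}

\begin{prop}\label{p:closing}
If $x\in W\cap X$, then $\om(x)\subset\acc(R\cap X)$.
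\end{prop}

\begin{proof}
Take an edge $\ell_0$ of $x$. Then $\ell_n=\si^n(\ell_0)$ is an edge of
$f^n(x)$, and these classes are pairwise distinct. Let
$f^{n_k}(x)\to y$, where $n_k\to\infty$. We may assume that the leaves
$\ell_{n_k}$ converge. If their limit is non-degenerate, then
Lemmas~\ref{l:chords}(2) and~\ref{l:arctype} show that
$y\in\acc(R\cap X)$. Suppose that the limit is a point.

Let $|\ell|$ be the length of the shorter circle arc cut off by $\ell$.
Call $\ell$ \emph{long} if $|\ell|\ge1/(2d)$. If $\ell$ is not long,
then $\si$ stretches its shorter arc by the factor $d$ onto the shorter
arc of $\si(\ell)$. So infinitely many $\ell_n$ are long. For large $k$,
let $m_k<n_k$ be the last moment before $n_k$ at which the leaf is long.
Then $m_k\to\infty$. Passing to a subsequence, we may assume that
$\ell_{m_k}$ has endpoints $\alpha+s_k$ and $\beta-t_k$, where
$\alpha\ne\beta$ and $s_k,t_k$ are positive and tend to zero. By the
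first paragraph, the class $y^*$ of $\alpha$ and $\beta$ lies in
$\acc(R\cap X)$.

Since $|\ell_{m_k+1}|\le|\ell_{n_k}|\to0$, we have
$\si(\alpha)=\si(\beta)$. The shorter arc of $\ell_{m_k+1}$ is therefore
$(\si(\alpha)-dt_k,\si(\alpha)+ds_k)$, which contains $\si(\alpha)$. By
the choice of $m_k$, the shorter arc of $\ell_{n_k}$ contains
$\si^{n_k-m_k}(\alpha)$. Hence $f^{n_k-m_k}(y^*)\to y$. Finally,
$\acc(R\cap X)$ is closed, and it is forward invariant because $f$ maps
$R\cap X$ injectively into itself.
\end{proof}

\subsection{From periodic cutpoints to limit points}

\begin{dfn}
Let $\ga$ and $\ga'$ be germs at points of $J$. Write $\ga\succ\ga'$ if
every arc representing $\ga$ has an interior point at which one of the
two germs of the arc is mapped to $\ga'$ by a positive iterate of $f$.
\end{dfn}

Any iterate of $f$ has finite fibers and maps a sufficiently short arc
representing a germ homeomorphically. It follows that $\succ$ is
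transitive, and that
\begin{equation}\label{e:succ}
\ga\succ\ga'\iff f(\ga)\succ\ga',\qquad
\ga\succ\ga'\ \Longrightarrow\ \ga\succ f(\ga').
\end{equation}

\begin{lem}\label{l:chain}
Let $\ga_0\succ\ga_1\succ\cdots$ be germs, not necessarily distinct, at
points $z_k\in J$ that converge to $y$. Then every arc representing
$\ga_0$ contains uncountably many points $x\in W$ with $y\in\om(x)$.
\end{lem}

\begin{proof}
The interior of any arc representing $\ga_k$ contains two disjoint
closed arcs, each of which is mapped homeomorphically by a positive
iterate of $f$ onto an arc that represents $\ga_{k+1}$ and has diameter
less than $1/(k+1)$. Repeating this and pulling back, we get a binary
family of nested arcs, each in the interior of the preceding one.

Each infinite branch of the family yields a point $x$, and different
branches yield different points. For such $x$ there are times
$n_1<n_2<\cdots$ such that $f^{n_k}(x)$ is an interior point of an arc
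and is within $1/k$ of $z_k$. Thus $y\in\om(x)$. Orbits in $K\sm J$ do
not accumulate on $J$, so $x\in J$. The points $f^{n_k}(x)$ are
cutpoints by (R2), and hence $x$ is a persistent cutpoint. Only
countably many points of $J$ have finite orbits.
\end{proof}

To produce infinite chains, we attach a cycle of trees to a periodic
cutpoint. These cycles play the role of the cycles of intervals in the
spectral decomposition of interval maps \cite{blo95}.

Let $z\in P$ lie on the boundary of no domain, and let $q$ be the period
of its germs. For each germ at $z$, choose an expanding arc for $f^q$
with endpoints in $J$. Let $\Sigma$ be the union of these arcs. Since
$\Sigma\subset f^q(\Sigma)$, the sets
\[
T_j=\bigcup_{i\ge0}f^{qi+j}(\Sigma),\qquad j=0,\dots,q-1,
\]
are trees, and $f$ maps each onto the next one cyclically. Merge two of
them whenever they are linked by a chain of intersecting trees $T_j$.
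The result is a cycle of pairwise disjoint periodic trees, which we call
the \emph{pieces} of $z$. A closed arc in a piece is covered by finitely
many of the closed trees $f^n(\Sigma)$. So every germ contained in a
piece is contained in some $f^n(\Sigma)$.

Let $Z=Z(z)$ be the set of points at which two distinct germs contained
in one piece have the same $f$-image. This is a set of critical points.
Put $Z^+=\bigcup_{n\ge0}f^n(Z)$.

\begin{lem}\label{l:hull}
Every piece $D$ of $z$ is the union of the arcs $[a,b]$ with
$a,b\in Z^+\cap D$.
\end{lem}

\begin{proof}
Consider a germ at a point of the cycle of $z$, and the piece $D$
containing that point. Call the germ \emph{occupied} if its leg meets
$Z^+\cap D$.

The image of an occupied germ is occupied. Indeed, follow the arc from
the base point to a point of $Z^+\cap D$ in the leg, stopping earlier if
a point of $Z$ is met. By (R3), $f$ is injective on the resulting arc,
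and the far endpoint is mapped into $Z^+$.

Every germ at $z$ has an occupied image. Otherwise, by (R3) and
induction, all iterates of $f$ are injective on the chosen expanding arc
$[z,b]$. Then the arcs $[z,f^{qi}(b)]$ strictly increase. By (R1), their
endpoints converge along an arc to an $f^q$-fixed point $w\in J$. The
germ of $[w,z]$ at $w$ is fixed and attracts the orbit of $b$, contrary
to Lemma~\ref{l:repel}.

As the germs at $z$ are periodic, all of them are occupied. Let $H$ be
the union, over all pieces, of the arcs in the statement. Since $z$ has
at least two germs, $H$ contains all germs at $z$. Cutting the arcs of
$H$ at the points of $Z$, we see that $f(H)\subset H$. By
Lemma~\ref{l:repel}, $H$ contains $\Sigma$, and so it contains all the
pieces.
\end{proof}

\begin{lem}\label{l:nested}
Every infinite sequence of points of $P$ that lie on no domain boundary
has a subsequence $z_0,z_1,\dots$ such that every piece of $z_{k+1}$ is
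contained in a piece of $z_k$.
\end{lem}

\begin{proof}
We may assume that $Z(z_k)=Z$ does not depend on $k$. Let $p_k$ be the
number of pieces of $z_k$. The pieces partition $Z^+$. If we number them
cyclically, this partition is determined by $p_k$ and by the numbers of
the pieces containing the points of $Z$. By Lemma~\ref{l:hull}, the
partition determines the pieces. So if $p_k$ is bounded along a
subsequence, then infinitely many $z_k$ have the same pieces, and we are
done.

Let $p_k\to\infty$, and fix $i$. It suffices to show that, for large
$j$, no piece of $z_j$ meets two pieces of $z_i$. Indeed, the points of
$Z^+$ in a piece of $z_j$ then lie in a single piece of $z_i$, and
Lemma~\ref{l:hull} gives the inclusion.

Let $D\ne D'$ be pieces of $z_i$, and take an arc from a point of $D$ to
a point of $D'$. It meets $D$ in an initial interval and $D'$ in a
terminal one. Let $a$ and $b$ be the inner endpoints of these intervals.
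Every arc from $D$ to $D'$ contains $[a,b]$. If $a=b$, then arbitrarily
short arcs containing $a$ meet both $D$ and $D'$. Their images under
$f^{p_i}$ also meet both, and so contain $a$. Hence $f^{p_i}(a)=a$. Thus
$[a,b]$ is a non-degenerate arc or a periodic point. By
Lemma~\ref{l:period}(1), the periodic trees that meet both $D$ and $D'$
have bounded periods. There are finitely many pairs $D,D'$, so the proof
is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{t:limit}}

By Proposition~\ref{p:closing} and the inclusion $R\subset P$, it
remains to show that a point $y\in\acc(P\cap X)$ lies in $\om(x)$ for
uncountably many $x\in W\cap X$.

Choose points $z_k\in P\cap X$ from distinct cycles with $z_k\to y$. By
Lemma~\ref{l:absorb}, we may assume that they lie on no domain boundary
and that $\hX$ contains all their germs. Pass to the subsequence given
by Lemma~\ref{l:nested}.

Let $\ga'$ be a germ at $z_{k+1}$. It is contained in a piece of $z_k$,
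and hence in an iterated image of the expanding arc of some germ $\ga$
at $z_k$. By Lemma~\ref{l:repel}, every arc representing $\ga$, however
short, has an iterated image that contains $\ga'$. So some germ of that
arc is mapped to $\ga'$. The base point of this germ is not $z_k$,
because the cycles are distinct. Therefore $\ga\succ\ga'$.

Each $z_k$ has finitely many germs. By K\"onig's lemma, there is an
infinite chain $\ga_0\succ\ga_1\succ\cdots$ with $\ga_k$ at $z_k$. Apply
Lemma~\ref{l:chain} to an arc in $\hX$ representing $\ga_0$. The
resulting points lie in $\hX\cap J=X$. \qed

\begin{proof}[Proof of Corollary~\ref{c:core}]
In each of the three families, the eventually periodic atoms contribute
exactly $\pc$, $\pc_1$ or $\pc_{rot}$. By Theorem~\ref{t:known}, the
remaining atoms are the points of $W$. By Theorem~\ref{t:limit}, they
contribute $\acc(R)=\acc(P)$. Each of the sets $\pc$, $\pc_1$,
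$\pc_{rot}$ is the union of $P$ or $R$ and finitely many closed curves.
So adding $\acc(R)$ to it gives its closure.
\end{proof}

\section{Laminations with finitely many rotational sets}\label{s:simple}

\subsection{Counting generators}

The next lemma holds for every invariant lamination. It is the
laminational form of the fixed point count of Goldberg and Milnor
\cite{gm}.

\begin{lem}\label{l:count}
Let $F_n$, $P_n$ and $G_n$ be the numbers of cycles of minimal period
$n$ of domains, of cutpoints, and of germs at cutpoints, respectively.
Then $F_n+P_n-G_n$ equals $1$ for $n=1$ and $0$ for $n>1$.
\end{lem}

\begin{proof}
Let $g=f^n$, and let $Q$ be the set of cutpoints whose germs are fixed
by $g$. Write $v(z)$ for the number of germs at $z$. The set $Q$ cuts
$K$ into $1+\sum_{z\in Q}(v(z)-1)$ regions, where two points are in the
same region if the arc between them avoids $Q$. Each region contains a
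non-fixed point, and hence a node of $g$, by Lemma~\ref{l:path}.

Let us show that distinct nodes $w,w'$ lie in different regions. Order
$[w,w']$ from $w$ to $w'$, and let $h(t)$ be the projection of $g(t)$ to
this arc. The map $h$ is continuous. A germ at a node is either not
fixed or is attracted to the node. So $h(t)<t$ for interior points $t$
near $w$, and $h(t)>t$ for interior points near $w'$. Let $z$ be the
supremum of the points with $h(t)<t$. Then $z\in(w,w')$ and $h(z)=z$. If
$g(z)\ne z$, then $h$ is constant near $z$, contrary to the choice of
$z$. Hence $g(z)=z$, and the germ of $[z,w]$ is fixed and is not
attracted to $z$. So $z$ is not a center, and $z\in Q$.

Thus each region contains exactly one node. The $g$-fixed cutpoints are
the points of $Q$ and the nodes in $J$. Therefore the number of fixed
centers and fixed cutpoints exceeds the number of fixed germs at
cutpoints by one. That is,
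$\sum_{m\mid n}m(F_m+P_m-G_m)=1$ for all $n$. The lemma follows by
induction on $n$.
\end{proof}

If $r=\infty$, then $R$ is infinite. By Theorem~\ref{t:limit}, $W$ is
uncountable, and so is the set of leaves. In the rest of this subsection
and in the next one, assume that $r<\infty$. Then
Theorem~\ref{t:limit} shows that $P$ is finite and $W=\varnothing$.

\begin{proof}[Proof of Theorem~\ref{t:simple}, parts {\rm(1)} and {\rm(3)}]
Since $W=\varnothing$, every cutpoint has a type. A cycle
$\tau\subset P$ carries $\nu(\tau)$ cycles of germs. Let $s$ and $h$ be
the numbers of Siegel and non-Siegel cycles of domains. Summing the
equalities of Lemma~\ref{l:count} over $n$, we obtain
\[
h+s=1+\sum_\tau(\nu(\tau)-1).
\]
A non-rotational cycle has $\nu(\tau)\ge2$. So there are at most $h+s-1$
such cycles.

Let $c$ be the number of collapsing points. They are critical, and each
non-Siegel cycle of domains contains a critical center. Hence
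$h+c\le d-1$, and
\[
N\le(r-s)+(h+s-1)+c\le r+d-2.
\]

The boundary of a Siegel domain is not all of $J$, so it contains a
cutpoint. This cutpoint has infinite orbit. Since $W=\varnothing$, the
orbit passes through a collapsing point. The image of a collapsing point
has one germ, and so lies on the boundary of at most one domain. Thus
distinct Siegel cycles give distinct collapsing points. We conclude that
$s\le c$ and $h+s-1\le d-2$.
\end{proof}

\subsection{Ordering generators}

By Lemma~\ref{l:chain}, no germ satisfies $\ga\succ\ga$. For generators,
write $\tau\succ\tau'$ if $\ga\succ\ga'$ for some germs $\ga$ and $\ga'$
at points of $\tau$ and $\tau'$.

\begin{lem}\label{l:acyclic}
There is no closed chain of generators
$\tau_1\succ\dots\succ\tau_n\succ\tau_1$ with $n\ge1$.
\end{lem}

\begin{proof}
Take a shortest such chain, with indices modulo $n$. All germs at a
collapsing point have the same image. By \eqref{e:succ}, they are
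interchangeable on the left side of $\succ$. So if some $\tau_i$ is
collapsing, then we either get $\ga\succ\ga$ (for $n=1$) or can omit
$\tau_i$ by transitivity (for $n>1$). Hence all $\tau_i$ are cycles.

For each $i$, choose a germ at $\tau_i$ that realizes
$\tau_i\succ\tau_{i+1}$. Call this germ and its images \emph{marked}.
Every point of $\tau_i$ has a marked germ, and by \eqref{e:succ} each
marked germ at $\tau_i$ realizes $\tau_i\succ\tau_{i+1}$. Let $g$ fix
all germs at points of $P$.

Let $\ga$ be a marked germ at $z\in\tau_i$, represented by $[z,a]$.
Suppose that $g^m$ maps a point of $(z,a)$ to $z$, and let $u$ be the
first such point. Then $g^m((z,u))$ lies in the leg of $\ga$, so the
germ of $[u,z]$ at $u$ is mapped to $\ga$. Since $\ga\not\succ\ga$, this
cannot happen if $[z,a]$ is short enough. For such an arc, all
$g$-images of $(z,a)$ lie in the leg of $\ga$.

Points of $(z,a)$ arbitrarily close to $z$ are mapped by iterates of $g$
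to one and the same point $z'\in\tau_{i+1}$. By the above, $z'$ is in
the leg of $\ga$. Let $\delta$ be the germ of $[z',z]$ at $z'$. If $u$
is the first point of $(z,a)$ that a given iterate of $g$ maps to $z'$,
then this iterate maps the germ of $[u,z]$ at $u$ to $\delta$. Hence
$\ga\succ\delta$.

The germ $\delta$ is not marked. For $n=1$, that would give
$\ga\succ\ga$ by \eqref{e:succ}. For $n>1$, it would give
$\tau_i\succ\tau_{i+2}$ and so a shorter chain. Now repeat the
construction with a marked germ at $z'$. We get an infinite sequence
$z,z',z'',\dots$ in $P$, in which every term after the first lies
strictly between its two neighbors. By (R1), the arcs joining
consecutive terms concatenate to arcs, so all terms are distinct. This
is impossible, as $P$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}, part {\rm(2)}]
By Lemma~\ref{l:acyclic}, we can number the generators so that
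$\tau_i\succ\tau_j$ implies $i<j$.

Suppose that chords in pairwise distinct classes of type $\tau_j$
converge to a non-degenerate chord in a class $y$ of type $\tau_i$. By
Lemma~\ref{l:chords}(2), infinitely many of these classes approach $y$
along an arc, with germ $\ga$ at $y$. The germs of the arc at these
classes are eventually mapped to germs at $\tau_j$, of which there are
finitely many. So $\ga\succ\ga'$ for some germ $\ga'$ at $\tau_j$. By
\eqref{e:succ}, we get $\tau_i\succ\tau_j$, and hence $i<j$.

Define $\sim_j$ by keeping the classes of types $\tau_1,\dots,\tau_j$
and splitting all other classes into points. By the preceding paragraph,
$\sim_j$ is closed, and its leaves of type $\tau_j$ are isolated. A
class and its image have the same type unless the image is a single
angle. So $\si$ maps classes of $\sim_j$ onto classes of $\sim_j$. The
other properties of an invariant lamination are inherited from $\sim$.
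By induction on $k$, every leaf of $\lam^k$ is a leaf of $\sim_{N-k}$.
Thus $\lam^N=\varnothing$.
\end{proof}

\subsection{Sharpness}

The examples come from repeatedly placing a lamination inside an
invariant gap with a critical edge. In degree three, such a gap is a
quadratic gap of regular critical type in the sense of \cite{bopt11}.
Say that a leaf \emph{encloses} an angle if its shorter open arc
contains that angle. By parts (1) and (2), the next proposition
completes the proof of Theorem~\ref{t:simple}.

\begin{prop}
For all $r\ge0$ and $d\ge2$, there is a $\si_d$-invariant lamination
with exactly $r$ cycles of rotational sets such that
\begin{enumerate}
\item the angle $0$ and its iterated preimages are one-point classes;
\item if $r+d\ge3$, then arbitrarily short leaves of $\lam^{r+d-3}$
enclose $0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=2$, take the lamination of the real
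quadratic polynomial in the period doubling cascade that has a
superattracting cycle of period $2^r$. Its Julia set contains no
critical point, so (1) holds and $\si$ is a local homeomorphism of
$\lam^0$. Recall the dynamics of this polynomial. Its periodic cutpoints
form $r$ real cycles, of periods $1,2,\dots,2^{r-1}$, and all are
rotational. For $r\ge1$, list these cycles in this order, preceded by
the fixed point with angle $0$. Each member of the list except the last
is approached along the real line by iterated preimages of the next one.
By downward induction on $i$, the leaves that eventually map to the
cycle of period $2^i$ belong to $\lam^{r-1-i}$. The case $i=0$ gives
(2).

Let $\approx$ be a lamination of degree $k$ with the required
properties. Put $d=k+1$ and $m=r+k-2$. Let $E\subset[0,1]$ be the set of
numbers that have a base $d$ expansion without the digit $1$. Define
$\psi:E\to\uc$ by replacing the digits $0,2,\dots,d-1$ with
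$0,1,\dots,k-1$ and reading the result in base $k$. The map $\psi$ is
continuous, weakly preserves circular order, and semiconjugates $\si_d$
to $\si_k$. It is one-to-one over every angle that is never mapped to
$0$.

For a finite word $w$ in the digits $0,\dots,d-1$, let $\phi_w$ be the
affine map of $[0,1]$ that prefixes $w$ to the expansion. Call $w$
\emph{admissible} if it is empty or ends in $1$. Let the non-degenerate
classes of $\sim$ be
\begin{itemize}
\item the pairs $M_w=\{\phi_w(0),\phi_w(1)\}$, where $w$ ends in $1$;
\item the sets $\phi_w(\psi^{-1}(G))$, where $w$ is admissible and $G$
is a non-degenerate class of $\approx$.
\end{itemize}

For admissible $w$, the convex hulls of the sets $\phi_w(E)$ have
disjoint interiors, their edges are given by the pairs $M_v$, and their
diameters tend to zero. By property (1) of $\approx$, the listed classes
have disjoint convex hulls, and on each $\phi_w(E)$ the relation $\sim$
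is the pullback of $\approx$ under $\psi\circ\phi_w^{-1}$. Hence $\sim$
is closed. The map $\si_d$ deletes the first digit of a non-empty word
$w$, collapses $M_1$ to $0$, and acts on $E$ as a lift of $\si_k$. So
$\sim$ is invariant. All its periodic non-degenerate classes and
periodic infinite gaps lie in the convex hull of $E$. They correspond
under $\psi$ to those of $\approx$, with the same rotation numbers and
degrees. Thus $\sim$ has exactly $r$ cycles of rotational sets.

For admissible $w$, the map $\phi_w\circ\psi^{-1}$ is continuous and
injective on the leaves of $\approx$. So it sends $\lam^j(\approx)$ into
$\lam^j(\sim)$ for every $j$. If $w$ ends in $1$, it sends leaves that
enclose $0$ and shrink to $0$ to leaves that converge to $M_w$. By
property (2) of $\approx$, we get $M_w\in\lam^m(\sim)$; for $m=0$ this
is trivial.

The leaves $M_1,M_{11},M_{111},\dots$ enclose the fixed angle
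$b=1/(d-1)$ and shrink to it. The expansions of $b$ and of its iterated
preimages end in $111\ldots$, so these angles are one-point classes.
Rotation by $-b$ commutes with $\si_d$. Since $m=r+d-3$, it turns $\sim$
into the required lamination.
\end{proof}

\end{document}
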